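\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\MAX}{\mathrm{MAX}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\om}{\otimes_{\min}}

\begin{document}

\title{Subspaces of maximal operator spaces\\ and a finite test for complete boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the completely bounded norm of a map $v$ on an $n$-dimensional operator space is, up to a factor $1+\delta$, the least ordinary norm of an extension of $v\otimes Id_F$. Here $F$ is a fixed space of dimension $O((n/\delta)^4)$. It follows that every $n$-dimensional operator space embeds almost completely isometrically in $Q\otimes_{\min}F$, with $Q$ a quotient of a minimal operator space. We also answer a question of Pisier: for every $n\ge3$ the $n$-dimensional subspaces of maximal operator spaces form a non separable set. This set contains continuum many spaces at mutual distance at least $n^{1/4}/100$.
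\end{abstract}

The purpose of this paper is to show that the finite dimensional subspaces of maximal operator spaces are as complicated as arbitrary finite dimensional operator spaces. The reason is that complete boundedness can be detected by ordinary norms after tensoring with one fixed finite dimensional space.

An operator space is maximal \cite{BP} if $\|u\|_{cb}=\|u\|$ for every map $u$ defined on it. Each Banach space $Z$ carries exactly one such structure, denoted by $\MAX(Z)$. Subspaces of maximal spaces are called submaximal (see \cite{Oi}). The $n$-dimensional maximal spaces form a compact set for the distance $d_{cb}$, namely the Banach--Mazur compactum. By contrast, Junge and Pisier \cite{JP} proved that the set of all $n$-dimensional operator spaces is not separable when $n\ge3$.

In \cite[\S4]{P2} Pisier attaches a Gurarii space to each separable class of finite dimensional operator spaces that is stable under quotients and $\ell_1$-sums. He then asks where the submaximal spaces stand. Does every maximal space embed locally in the class of finite dimensional maximal spaces, or at least in $C^*(\F_\infty)$? Is the class of finite dimensional submaximal spaces separable? He singles out a negative answer to the last question as an important strengthening of \cite{JP}.

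We answer these questions negatively (Theorem \ref{nonsep}). For each $n\ge3$ there are a constant
$$\kappa_n>1,\qquad \kappa_n\ge n^{1/4}/100,$$
and continuum many $n$-dimensional subspaces of $\MAX(B(\ell_2))$ at mutual distance at least $\kappa_n$. A given separable operator space contains copies with distortion $<\kappa_n$ of only countably many of them. No such statement can hold with a constant larger than $\sqrt n$. We do not know the best exponent.

Our main structural result, Theorem \ref{test}, explains this. Given $n$ and $0<\delta\le1$, we construct a subspace $F$ of a product $\BB$ of matrix algebras, with $\dim F\le C(n/\delta)^4$. For an operator space $E\subset B(\cH)$ let $\widehat E$ be $E\otimes F$, viewed as a subspace of $\MAX(B(\cH)\om\BB)$. Then every map $v:E\to E'$ between $n$-dimensional operator spaces satisfies
$$(1+\delta)^{-1}\|v\|_{cb}\le\|v\otimes Id_F:\widehat E\to\widehat {E'}\|_{cb}\le\|v\|_{cb}.$$
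Thus the $n$-dimensional operator spaces, with all their morphisms, are reproduced almost isometrically among the submaximal ones. Dually, every $n$-dimensional operator space embeds with distortion $1+\delta$ in $Q\om F$, where $Q$ is a quotient of a subspace of a commutative $C^*$-algebra. The point is that $F$ is finite dimensional and does not depend on $E$.

There is also an exact statement in infinite dimension (Theorem \ref{avg} and Corollary \ref{transfer}). Let $A=C^*_\lambda(SL_3(\F_p[t]))$ with $p$ an odd prime. Every bounded map $T:X\om A\to Y\om A$ has a norm convergent average $T^\natural:X\to Y$, and $\|T^\natural\|_{cb}\le\|T\|$. Hence an extension or lifting problem has a completely bounded solution if and only if its tensor product with $A$ has a bounded one, with the same constant.

Two recent papers are close to ours. Zhao, Dong and Tao \cite{ZDT} proved that $\MAX(B(\ell_2))$ is not locally reflexive, which settled a problem from \cite{Oz}, and that an ideal in a separable $C^*$-algebra need not be complemented. They do not discuss separability. However, their main estimate \cite[Th.~2.4]{ZDT}, inserted in the argument of \cite{JP}, would already give non separability in large dimension, with a constant of order $\sqrt{\log n}$.

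De Laat \cite{dL} proved that $C^*_\lambda(SL_3(\mathbb Z))$ fails Grothendieck's approximation property. He combined Fourier analysis on abelian cosets with Oppenheim's averages over root subgroups \cite{Op}. This line of argument goes back to Lafforgue \cite{La} and Lafforgue--de la Salle \cite{LS}. Our Lemma \ref{abel} is de Laat's abelian estimate, stated for two arbitrary representations. Lemmas \ref{heis} and \ref{hex} are versions in characteristic $p$ of his other estimates. We add three things to this method: the passage from the limit of the averages to complete boundedness, an initial average on only $p^2$ points, which gives the exponent $1/4$, and the reduction to dimension three.

The paper is arranged as follows. In \S\ref{tools} we prove two estimates on group algebras. In \S\ref{chain} we use them to construct a convergent sequence of averages. In \S\ref{cb} we turn bounded maps into completely bounded ones. The finite test is in \S\ref{univ}, and non separability is proved in \S\ref{sep}.

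\medskip
\noindent{\bf Notation and general background}
\medskip

\noindent We use the abbreviations o.s., c.b.\ and f.d.\ for operator space, completely bounded and finite dimensional. Our reference for o.s.\ theory is \cite{P1}. For $u:X\to Y$ we put $\|u\|_m=\|Id_{M_m}\otimes u\|$. We will need the elementary bounds
\begin{equation}\label{elem}
\|u\|_m\le m\|u\|\qquad\text{and}\qquad\|u\|_{cb}\le\dim(X)\,\|u\|.
\end{equation}
As usual $d_{cb}(E,E')$ is the infimum of $\|u\|_{cb}\|u^{-1}\|_{cb}$ over all isomorphisms $u:E\to E'$, and
$$d_{SY}(E)=\inf\{d_{cb}(E,E')\mid E'\subset Y\}.$$
A quotient of a minimal o.s.\ is called a $Q$-space. Since $\MAX(Z)^*=\MIN(Z^*)$, the dual of a submaximal space is a $Q$-space.

\begin{rem}[About extensions]\label{ext}
Let $E\subset\MAX(Z)$ and let $B$ be an injective $C^*$-algebra, for instance a product of matrix algebras. By injectivity and maximality, every c.b.\ map $v:E\to B$ satisfies
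$$\|v\|_{cb}=\min\{\|T\|\mid T:Z\to B,\ T_{|E}=v\}.$$
Apply this to a complete isometry $v:E\to B(\ell_2)$, with $E$ f.d. The extension $T$ is completely contractive from $\MAX(Z)$ to $\MAX(B(\ell_2))$, and so is the identity from $\MAX(B(\ell_2))$ to $B(\ell_2)$. Hence every f.d.\ submaximal space embeds completely isometrically in $\MAX(B(\ell_2))$.
\end{rem}

\section{Main tools}\label{tools}

Let $\Gamma$ be a discrete group. We view the elements of $\CC[\Gamma]$ as finitely supported measures, multiplied by convolution. All probabilities on $\Gamma$ will be finitely supported. If $H$ is a finite abelian subgroup and $\nu\in\CC[H]$, then $\|\nu\|_{C^*(H)}$ is the maximum of $|\chi(\nu)|$ over the characters $\chi$ of $H$.

\begin{dfn}
For $\mu\in\CC[\Gamma]$ we set
$$\|\mu\|_{\ab}=\inf\sum\nolimits_i\|\nu_i\|_{C^*(H_i)}.$$
The infimum runs over the finite decompositions $\mu=\sum_ig_i\nu_ih_i$, where $g_i,h_i\in\Gamma$, the $H_i$ are finite abelian subgroups and $\nu_i\in\CC[H_i]$.
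\end{dfn}

Clearly $\|\mu\|_{C^*(\Gamma)}\le\|\mu\|_{\ab}\le\|\mu\|_{\ell_1}$, and for any probabilities $\omega,\omega'$ we have
\begin{equation}\label{inv}
\|\omega\mu\omega'\|_{\ab}\le\|\mu\|_{\ab}.
\end{equation}
This norm controls maps that are merely bounded (compare \cite[Lemma 3.2]{dL}).

\begin{lem}\label{abel}
Let $\pi$ and $\sigma$ be unitary representations of $\Gamma$ in unital $C^*$-algebras $A$ and $B$. Let $\tau$ be a tracial state on $B$. For any bounded $T:A\to B$ and any $\mu\in\CC[\Gamma]$,
$$\Big|\sum\nolimits_g\mu(g)\,\tau\big(T(\pi(g))\sigma(g)^*\big)\Big|\le\|T\|\,\|\mu\|_{\ab}.$$
\end{lem}

\begin{proof}
It suffices to bound the left side by $\|T\|\|\nu\|_{C^*(H)}$ when $\mu=g\nu h$, with $\nu\in\CC[H]$ and $H$ finite abelian. Write $\sigma(k)=\sum_\chi\chi(k)P_\chi$ for $k\in H$, where the $P_\chi\in B$ are projections with sum $1$. Let $\nu_\chi(k)=\overline{\chi(k)}\nu(k)$. The sum to be estimated is
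$$\sum\nolimits_\chi\tau\big(T(\pi(g\nu_\chi h))\,\sigma(h)^*P_\chi\,\sigma(g)^*\big).$$
We have $\|\pi(g\nu_\chi h)\|\le\|\nu_\chi\|_{C^*(H)}=\|\nu\|_{C^*(H)}$. Since $\tau$ is tracial, $|\tau(bP_\chi b')|\le\|b\|\|b'\|\tau(P_\chi)$ for all $b,b'\in B$. It remains to sum over $\chi$.
\end{proof}

We now describe our groups. Let $p$ be an odd prime and $R=\F_p[t]$. Let $R_d$ be the space of polynomials of degree $<d$, with $R_0=\{0\}$. Let $\Phi$ be a root system of type $A_2$ or $D_4$, with roots of square length $2$. From now on $\Gamma$ is the group generated by the usual root elements $x_\gamma(a)$, for $\gamma\in\Phi$ and $a\in R$.

In type $A_2$ these are the elementary matrices, and $\Gamma=SL_3(R)$. In type $D_4$ the roots are the vectors $e_i-e_j\in\mathbb R^4$, where $i,j\in\{\pm1,\dots,\pm4\}$, $i\ne\pm j$ and $e_{-i}=-e_i$. We fix one such expression for each root and take
$$x_{e_i-e_j}(a)=1+a(E_{i,j}-E_{-j,-i})\in GL_8(R).$$
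In both cases $x_\gamma$ is an injective homomorphism on $(R,+)$, and we have the commutator relations (see \cite{St})
\begin{equation}\label{comm}
[x_\gamma(a),x_{\gamma'}(b)]=
\begin{cases}
x_{\gamma+\gamma'}(\pm ab)&\text{if }\langle\gamma,\gamma'\rangle=-1,\\
1&\text{if }\langle\gamma,\gamma'\rangle\ge0.
\end{cases}
\end{equation}
The sign depends only on $\gamma$ and $\gamma'$.

We denote by $[\gamma]_d$ the uniform probability on $x_\gamma(R_d)$. Note that $[\gamma]_c[\gamma]_d=[\gamma]_{\max\{c,d\}}$. If $\langle\gamma,\gamma'\rangle=-1$, then $x_{\gamma+\gamma'}(R)$ commutes with $x_\gamma(R)$ and $x_{\gamma'}(R)$. If moreover $c\ge a+b-1$, then
\begin{equation}\label{swap}
[\gamma]_a[\gamma+\gamma']_c[\gamma']_b=[\gamma']_b[\gamma+\gamma']_c[\gamma]_a,
\end{equation}
because both sides are the uniform probability on the same finite subgroup. For smaller $c$, the next lemma allows us to change the middle factor (compare \cite[Prop.~4.5]{dL}).

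\begin{lem}\label{heis}
Assume $\langle\gamma,\gamma'\rangle=-1$, $a,b\ge1$ and $0\le c\le a+b-2$. Let $r=\min\{a,\,b,\,c+1,\,a+b-1-c\}\ge1$. Then
$$\big\|[\gamma]_a\big([\gamma+\gamma']_{c+1}-[\gamma+\gamma']_c\big)[\gamma']_b\big\|_{\ab}\le p^{-r/2}.$$
\end{lem}

\begin{proof}
Write $x,y,z$ for $x_\gamma,x_{\gamma'},x_{\gamma+\gamma'}$. There is $\eta=\pm1$ such that $y(w')x(w)=x(w)y(w')z(\eta ww')$ for all $w,w'\in R$. Since $0\le c+1-r\le a+b-2r$, we can choose $0\le i\le a-r$ and $0\le j\le b-r$ with $i+j=c+1-r$. The map
$$\theta(w)=x(t^iw)\,y(t^jw)\,z(\eta\,t^{i+j}w^2/2)\qquad(w\in R_r)$$
is a homomorphism. Thus $H=\theta(R_r)z(R_{a+b})$ is a finite abelian group.

Let $\nu$ be the average of the elements $x(t^iw)y(t^jw)$ over $w\in R_r$, and let $D=[\gamma+\gamma']_{c+1}-[\gamma+\gamma']_c$. Both belong to $\CC[H]$. Since $t^iR_r\subset R_a$ and $t^jR_r\subset R_b$, the measure in the statement equals $[\gamma]_a\,\nu D\,[\gamma']_b$. By \eqref{inv} it suffices to show that $|\chi(\nu D)|\le p^{-r/2}$ for each character $\chi$ of $H$.

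Let $\psi=\chi\circ z$. Then $\chi(D)=0$ unless $\psi$ is trivial on $R_c$ and non trivial on $R_{c+1}$, in which case $\chi(D)=-1$. Assume we are in this case. We have
$$\chi(\nu)=\mathbb E_{w\in R_r}\,\chi(\theta(w))\,\psi(-\eta\,t^{i+j}w^2/2).$$
Expanding the square of the modulus gives
$$|\chi(\nu)|^2\le\mathbb E_{w\in R_r}\big|\mathbb E_{w'\in R_r}\,\psi(-\eta\,t^{i+j}ww')\big|.$$
Suppose $w\neq0$ has degree $s$, and take $w'=\lambda t^{r-1-s}$ with $\lambda\in\F_p$. Then $t^{i+j}ww'$ lies in $R_{c+1}$, and its coefficient of $t^c$ runs over $\F_p$ with $\lambda$. So the inner average is that of a non trivial character, and it vanishes. Only $w=0$ contributes, whence $|\chi(\nu)|^2\le p^{-r}$.
\end{proof}

\section{A convergent sequence of averages}\label{chain}

Fix three roots $\beta_1,\beta_3,\beta_5$ with sum zero, and let $\beta_2=-\beta_5$, $\beta_4=-\beta_1$, $\beta_6=-\beta_3$. With indices modulo $6$ we have
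$$\langle\beta_{i-1},\beta_{i+1}\rangle=-1\quad\text{and}\quad\beta_i=\beta_{i-1}+\beta_{i+1}.$$
We write $[i]_d$ for $[\beta_i]_d$ and set
$$U_d=[1]_d[2]_{2d-1}[3]_d,\qquad V_d=[4]_d[5]_{2d-1}[6]_d,\qquad m_d=U_dV_d.$$
Both $U_d$ and $V_d$ are uniform probabilities on finite subgroups.

By a \emph{step} we mean an application of Lemma \ref{heis} to three consecutive factors of a product of probabilities. A step changes the index of the middle factor by one. By \eqref{inv} it moves the product by at most $p^{-r/2}$ in the norm $\|\cdot\|_{\ab}$. The following way of going around the hexagon of roots is adapted from \cite{Op,dL}.

\begin{lem}\label{hex}
For $d\ge2$ we have $\|m_{d+1}-m_d\|_{\ab}\le4(d+1)p^{-(d-1)/2}$. In particular $(m_d)$ is a Cauchy sequence for $\|\cdot\|_{\ab}$.
\end{lem}

\begin{proof}
Let $e\in\{d,d+1\}$. We pass from $U_dV_e$ to $U_{d+1}V_e$ as follows. The last column gives the indices $(a,b)$ of the two neighbours of the factor being changed.
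$$\begin{array}{rlll}
U_dV_e\ \to&[1]_d[2]_{2d-1}[3]_{2d}\,V_e&\quad d\text{ steps}&\quad(2d-1,e)\\
\to&[1]_d[2]_{2d+1}[3]_{2d}\,V_e&\quad2\text{ steps}&\quad(d,2d)\\
\to&[1]_d[2]_{2d+1}[3]_{d+1}\,V_e&\quad d-1\text{ steps}&\quad(2d+1,e)\\
=&[3]_{d+1}[2]_{2d+1}[1]_d\,[6]_e[5]_{2e-1}[4]_e&&\\
\to&[3]_{d+1}[2]_{2d+1}[1]_{d+1}\,V_e=U_{d+1}V_e&\quad1\text{ step}&\quad(2d+1,e)
\end{array}$$
The equalities come from \eqref{swap}. In each of these $2d+2$ steps we have $r\ge d-1$. Hence
$$\|U_{d+1}V_e-U_dV_e\|_{\ab}\le(2d+2)p^{-(d-1)/2}.$$
Reading the products from right to left and replacing $i$ by $7-i$, we get the same bound for $U_eV_{d+1}-U_eV_d$. Now go from $U_dV_d$ to $U_{d+1}V_{d+1}$ through $U_{d+1}V_d$.
\end{proof}

The size of the support of the first average will determine the dimension of our spaces. To make it small we start from the extended Dynkin diagram of $D_4$, a star whose four leaves give commuting root groups.

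\begin{pro}\label{start}
Let $p\ge11$ and let $\Gamma$ be of type $D_4$. For a suitable choice of $\beta_1,\beta_3,\beta_5$ there are probabilities $\mu,\omega,\omega'$ on $\Gamma$ such that $\mu$ is supported by at most $p^2$ points and
$$\|\mu-\omega m_d\omega'\|_{\ab}\le42/\sqrt p\qquad\text{for all }d\ge2.$$
\end{pro}

\begin{proof}
We write $\nu\approx_k\nu'$ when $\|\nu-\nu'\|_{\ab}\le k/\sqrt p$. Thus $k$ steps give $\approx_k$. Consider the roots
$$\alpha_0=e_2-e_3,\quad\alpha_1=e_1-e_2,\quad\alpha_2=-e_1-e_2,\quad\alpha_3=e_3-e_4,\quad\alpha_4=e_3+e_4.$$
The roots $\alpha_1,\dots,\alpha_4$ are mutually orthogonal, $\langle\alpha_0,\alpha_j\rangle=-1$ for $j\ge1$, and $2\alpha_0+\alpha_1+\dots+\alpha_4=0$. Put
$$\gamma=\alpha_0+\alpha_3,\qquad\beta_1=\alpha_0+\alpha_2,\qquad\beta_3=\gamma+\alpha_4,\qquad\beta_5=\alpha_1.$$
These are roots, and $\beta_1+\beta_3+\beta_5=0$.

The measure $W=[\alpha_1]_2[\alpha_2]_2[\alpha_3]_2[\alpha_4]_2$ is the image of the uniform probability on $\F_p^8=R_2^4$ under a homomorphism $h$. Let $\nu$ be the average of the points $h(s,s^2,\dots,s^8)$ over $s\in\F_p$. Weil's bound \cite[Th.~5.38]{LN} states that $|\sum_s\psi(P(s))|\le(k-1)\sqrt p$ for a non trivial additive character $\psi$ of $\F_p$ and a polynomial $P$ of degree $1\le k<p$. It follows that $\nu\approx_7W$. We define
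$$\mu=[\alpha_0]_1\,\nu .$$
Its support has at most $p^2$ points, and $\mu\approx_7[\alpha_0]_1W$.

We have $W=[\alpha_j]_2W$ for $j\ge1$, and a factor of index $0$ is trivial. So two steps suffice for each of the relations
$$[\alpha_0]_1W\approx_2[\alpha_0]_1[\beta_1]_2W,\qquad[\alpha_0]_1W\approx_2[\alpha_0]_1[\gamma]_2W,\qquad[\gamma]_2W\approx_2[\gamma]_2[\beta_3]_2W.$$
Since $\langle\beta_1,\alpha_0\rangle=1$ and $\langle\beta_1,\gamma\rangle=0$, the factor $[\beta_1]_2$ commutes with $[\alpha_0]_1$ and with $[\gamma]_2$. Using the three relations in turn, we obtain
$$[\alpha_0]_1W\approx_6[\beta_1]_2[\alpha_0]_1[\gamma]_2[\beta_3]_2W=[\alpha_0]_1[\gamma]_2\cdot[1]_2[3]_2[5]_2\cdot W.$$

Next, $[1]_2[3]_2\approx_3U_2=U_2[1]_2$. By \eqref{swap} we also have $[1]_2[5]_2\approx_3[5]_2[6]_3[1]_2$. Therefore
\begin{align*}
[1]_2[3]_2[5]_2&\approx_6[1]_2[2]_3[3]_2\,[5]_2[6]_3[1]_2\\
&\approx_2[1]_2[2]_3[3]_2[4]_2[5]_2[6]_3[1]_2\\
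&\approx_1[1]_2[2]_3[3]_2[4]_2[5]_3[6]_3[1]_2=m_2\,[6]_3[1]_2.
\end{align*}
Let $\omega=[\alpha_0]_1[\gamma]_2$ and $\omega'=[6]_3[1]_2W$. We have shown that $\mu\approx_{22}\omega m_2\omega'$. Lastly, Lemma \ref{hex} gives $m_2\approx_{20}m_d$ for all $d\ge2$, because $4\sum_{j\ge0}(j+3)p^{-j/2}\le20$ when $p\ge11$.
\end{proof}

\section{From bounded maps to completely bounded ones}\label{cb}

In this section $\Gamma$ is of either type. Let $A$ be a unital $C^*$-algebra with a tracial state $\tau$. Let $g\mapsto u_g$ be a unitary representation of $\Gamma$ in $A$ such that $\tau(u_g)=0$ for $g\ne1$. Given operator spaces $X,Y$, a bounded map $T:X\om A\to Y\om A$ and $\mu\in\CC[\Gamma]$, we define $T_\mu:X\to Y$ by
\begin{equation}\label{Tmu}
T_\mu(x)=\sum\nolimits_g\mu(g)\,(Id_Y\otimes\tau)\big(T(x\otimes u_g)(1\otimes u_g^*)\big).
\end{equation}
Applying Lemma \ref{abel} to the maps $a\mapsto(\xi\otimes Id_A)T(x\otimes a)$, for $x\in X$ and $\xi\in Y^*$, we find
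\begin{equation}\label{Tab}
\|T_\mu\|\le\|T\|\,\|\mu\|_{\ab}.
\end{equation}

Averaging over a finite subgroup that is far from abelian improves boundedness to boundedness at a high matrix level. The proof uses the classical averaging over the unitary group of $M_n$.

\begin{lem}\label{finite}
Let $K\subset\Gamma$ be a finite subgroup, with uniform probability $\nu$. Let $c(K)$ be the probability that two independent uniform elements of $K$ commute. Then for all $g,h\in\Gamma$ and $m\ge1$,
$$\|T_{g\nu h}\|_m\le\big(1+m^3c(K)\big)\|T\|.$$
\end{lem}

\begin{proof}
Replace $T$ by the map $z\mapsto(1\otimes u_g^*)T((1\otimes u_g)z(1\otimes u_h))(1\otimes u_h^*)$, which has the same norm. Since $\tau$ is tracial, this reduces us to $g=h=1$.

The span of $\{u_k\mid k\in K\}$ is a copy of $\CC[K]=\bigoplus_\rho M_{n_\rho}$, where $\rho$ runs over the irreducible representations of $K$. The unit of the block $M_{n_\rho}$ has trace $\lambda_\rho=n_\rho^2/|K|$. If $(e^\rho_{ij})$ are its matrix units, Schur's orthogonality relations read
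$$\frac1{|K|}\sum_{k\in K}u_k\otimes u_k^*=\sum_\rho\frac1{n_\rho}\sum_{i,j}e^\rho_{ij}\otimes e^\rho_{ji}.$$
Define $\mathbb E_\rho:A\to M_{n_\rho}$ by
$$\mathbb E_\rho(a)_{ij}=\tau(ae^\rho_{ji})/\tau(e_{11}^\rho)=\tau(e^\rho_{1i}ae^\rho_{j1})/\tau(e^\rho_{11}).$$
This map is unital and completely positive. Let $T^\rho:X\otimes M_{n_\rho}\to Y\otimes M_{n_\rho}$ be the restriction of $(Id_Y\otimes\mathbb E_\rho)T$ to the block $\rho$. Then $\|T^\rho\|\le\|T\|$, and
$$T_\nu=\sum\nolimits_\rho\lambda_\rho S^\rho,\qquad\text{where}\quad S^\rho(x)=n_\rho^{-2}\sum\nolimits_{i,j}\big(T^\rho(x\otimes e^\rho_{ij})\big)_{ij}.$$

Now average the maps $z\mapsto(1\otimes v^*)T^\rho((1\otimes v)z(1\otimes w))(1\otimes w^*)$ over all unitaries $v,w\in M_{n_\rho}$. The result is an $M_{n_\rho}$-bimodule map, hence of the form $S\otimes Id$. The sum defining $n_\rho^2S^\rho(x)$ is the $Y$-valued trace of the linear map $a\mapsto T^\rho(x\otimes a)$ on $M_{n_\rho}$, and the averaging does not change it. Thus $S=S^\rho$, which shows that $\|S^\rho\|_{n_\rho}\le\|T\|$.

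Hence $\|S^\rho\|_m\le\|T\|$ if $n_\rho\ge m$. In all cases $\|S^\rho\|_m\le m\|T\|$ by \eqref{elem}. The number of irreducible representations of $K$ is $c(K)|K|$, so $\sum_{n_\rho<m}\lambda_\rho\le m^2c(K)$. Since $\sum\lambda_\rho=1$, the lemma follows.
\end{proof}

\begin{thm}\label{avg}
Let $\omega,\omega'$ be probabilities on $\Gamma$. For any operator spaces $X,Y$ and any bounded map $T:X\om A\to Y\om A$, the maps $T_{\omega m_d\omega'}$ converge in norm to a map $T^\natural:X\to Y$ such that
$$\|T^\natural\|_{cb}\le\|T\|.$$
If $\Gamma,\mu,\omega,\omega'$ are as in Proposition \ref{start}, then moreover
\begin{equation}\label{close}
\|T^\natural-T_\mu\|\le42\,\|T\|/\sqrt p.
\end{equation}
\end{thm}

\begin{proof}
The convergence follows from \eqref{Tab} and Lemma \ref{hex}. The bound \eqref{close} follows from \eqref{Tab} and Proposition \ref{start}.

Let $K_d$ be the finite group that supports $U_d$. By \eqref{comm}, two of its elements $x_{\beta_1}(a)x_{\beta_2}(c)x_{\beta_3}(b)$ and $x_{\beta_1}(a')x_{\beta_2}(c')x_{\beta_3}(b')$ commute exactly when $ab'=a'b$. If $a\neq0$, this equation has at most one solution $b'$. Hence $c(K_d)\le2p^{-d}$.

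The measure $\omega m_d\omega'$ is a convex combination of measures $gU_dh$. By Lemma \ref{finite},
$$\|T_{\omega m_d\omega'}\|_m\le(1+2m^3p^{-d})\|T\|.$$
Letting $d\to\infty$ with $m$ fixed, we get $\|T^\natural\|_m\le\|T\|$ for every $m$.
\end{proof}

\begin{cor}\label{transfer}
Let $A=C^*_\lambda(SL_3(\F_p[t]))$ with $p$ an odd prime. Let $j:X_0\to X$, $q:Y\to Y_0$ and $v:X_0\to Y_0$ be c.b.\ maps, and let $\lambda>0$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] There is $w:X\to Y$ with $\|w\|_{cb}\le\lambda$ and $qwj=v$.
\item[\rm(ii)] There is $T:X\om A\to Y\om A$ with $\|T\|\le\lambda$ and $(q\otimes Id_A)T(j\otimes Id_A)=v\otimes Id_A$.
\end{itemize}
In particular, a subspace $X_0\subset X$ is the range of a c.b.\ projection if and only if $X_0\om A$ is complemented in the Banach space $X\om A$.
\end{cor}

\begin{proof}
If (i) holds, take $T=w\otimes Id_A$. If (ii) holds, then \eqref{Tmu} gives $qT_\mu j=v$ for every probability $\mu$, so we may take $w=T^\natural$.
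\end{proof}

\begin{rem}
Let $J$ be the kernel of $C^*(\F_2)\to C^*_\lambda(\F_2)$, where $\F_2$ is the free group. By \cite{W} this extension does not remain exact after taking the minimal tensor product with $C^*(\F_2)$, so there is no c.b.\ projection onto $J$. Thus $J\om A$ is an uncomplemented ideal in $C^*(\F_2)\om A$. The first uncomplemented ideal in a separable $C^*$-algebra was found in \cite{ZDT}. The corollary produces one from any ideal in a separable $C^*$-algebra that is not completely complemented.

The corollary would be false with the compact operators $\mathcal K$ in place of $A$. Indeed $C^*_\lambda(\F_2)\om\mathcal K$ has the bounded approximation property (see \cite{Ha}), so $J\om\mathcal K$ is complemented by Ando's lifting theorem \cite{An}.
\end{rem}

\section{The finite test and the universality of submaximal spaces}\label{univ}

From now on $\Gamma$ is of type $D_4$, $p\ge11$, and $\mu,\omega,\omega'$ are as in Proposition \ref{start}. For a monic irreducible polynomial $f\in R$, let $\Gamma_f$ be the image of $\Gamma$ in $GL_8(R/fR)$. Let $\sigma_f$ be the representation of $\Gamma$ on $\ell_2(\Gamma_f)$ by left translation. Let $\tau_f$ be the normalized trace on $B_f=B(\ell_2(\Gamma_f))$. We set
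$$\BB=\prod\nolimits_fB_f,\qquad u_g=(\sigma_f(g))_f,\qquad\tau=\lim\nolimits_{\mathcal U}\tau_f,$$
where $\mathcal U$ is a free ultrafilter. An element $g\ne1$ has non trivial image in all but finitely many $\Gamma_f$, so $\tau(u_g)=0$. Thus \S\ref{cb} applies to $A=\BB$. We put
$$F=\mathrm{span}\{u_g\mid\mu(g)\neq0\}\subset\BB,\qquad\dim F\le p^2.$$
For a f.d.\ o.s.\ $E\subset B(\cH)$, we denote by $\widehat E$ the subspace $E\otimes F$ of $\MAX(B(\cH)\om\BB)$.

\begin{thm}\label{test}
There is an absolute constant $C$ with the following property. For any $n\ge1$ and $0<\delta\le1$ one can choose $p$ so that $\dim F\le C(n/\delta)^4$ and the following hold for every $n$-dimensional o.s.\ $E\subset B(\cH)$.
\begin{itemize}
\item[\rm(i)] For any $m$ and any $v:E\to M_m$, the least norm of a map $T:B(\cH)\om\BB\to M_m(\BB)$ extending $v\otimes Id_F$ lies between $(1+\delta)^{-1}\|v\|_{cb}$ and $\|v\|_{cb}$.
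\item[\rm(ii)] For any f.d.\ o.s.\ $E'$ and any $v:E\to E'$,
$$(1+\delta)^{-1}\|v\|_{cb}\le\|v\otimes Id_F:\widehat E\to\widehat{E'}\|_{cb}\le\|v\|_{cb}.$$
\item[\rm(iii)] There is a $Q$-space $Q$ of dimension $n\dim F$ such that $d_{S(Q\om F)}(E)\le1+\delta$.
\end{itemize}
\end{thm}

\begin{proof}
Let $p$ be the smallest prime $\ge(42n/\delta)^2$. By Bertrand's postulate $p^2\le C(n/\delta)^4$.

(i) Let $\tilde v:B(\cH)\to M_m$ extend $v$ with the same c.b.\ norm. Then $\tilde v\otimes Id_\BB$ gives the upper bound. Conversely, let $T$ be any bounded extension of $v\otimes Id_F$. By \eqref{Tmu} the restriction of $T_\mu$ to $E$ is $v$. By \eqref{close}, $\|v-T^\natural_{|E}\|\le(\delta/n)\|T\|$. Using \eqref{elem} and Theorem \ref{avg} we obtain
$$\|v\|_{cb}\le\|T^\natural\|_{cb}+n\|v-T^\natural_{|E}\|\le(1+\delta)\|T\|.$$
Since $M_m(\BB)$ is injective, Remark \ref{ext} allows us to restate (i) as
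\begin{equation}\label{key}
(1+\delta)^{-1}\|v\|_{cb}\le\|v\otimes Id_F:\widehat E\to M_m(F)\|_{cb}\le\|v\|_{cb}.
\end{equation}

(ii) Let $E'\subset B(\cH')$, and let $\tilde v:B(\cH)\to B(\cH')$ extend $v$ with the same c.b.\ norm. The map $\tilde v\otimes Id_\BB$ has norm at most $\|v\|_{cb}$, and this is also a bound for its c.b.\ norm between the maximal structures. This proves the upper bound.

Now let $w:E'\to M_m$ be completely contractive. Then $w\otimes Id_F:\widehat{E'}\to M_m(F)$ is completely contractive. By \eqref{key} applied to $wv$,
$$\|wv\|_{cb}\le(1+\delta)\|v\otimes Id_F:\widehat E\to\widehat{E'}\|_{cb}.$$
Taking the supremum over $m$ and $w$ gives the lower bound.

(iii) Let $G=E^*$ and $Q=(\widehat G)^*$. Then $Q$ is a $Q$-space and $Q\om F=CB(\widehat G,F)$. Consider the map $x\mapsto x\otimes Id_F$ from $E=G^*$ to $CB(\widehat G,F)$. We have $M_m(E)=CB(G,M_m)$ isometrically for every $m$. So \eqref{key}, applied to $G$, says that this map is completely contractive and that its inverse has c.b.\ norm at most $1+\delta$.
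\end{proof}

\begin{rem}
The upper bound in (ii), applied to $v=Id_E$, shows that $\widehat E$ does not depend on the embedding $E\subset B(\cH)$. Clearly $v\mapsto v\otimes Id_F$ is linear and respects composition.
\end{rem}

\begin{rem}[On the size of $F$]
The dimension of a space $F$ satisfying (i) must grow like a power of $n$. Let $E$ be the first column of $M_n$ and let $v$ be the transposition, so that $\|v\|_{cb}=\sqrt n$. The map $v$ extends to a contraction $\tilde v$ on $M_n$. By Auerbach's lemma, $Id_F$ extends to a sum $P$ of $\dim F$ contractions of rank one. Then $\|\tilde v\otimes P\|\le\dim F$, so (i) forces $\dim F\ge\sqrt n/(1+\delta)$.
\end{rem}

\section{Non separability}\label{sep}

Theorem \ref{test}\,(iii) and \cite{JP} already imply that the $Q$-spaces of some finite dimension form a non separable set. By duality the same holds for submaximal spaces. A direct argument gives the following more precise result.

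\begin{thm}\label{nonsep}
For every $n\ge3$ there are a constant $\kappa_n>1$ with $\kappa_n\ge n^{1/4}/100$, and a family $(E_\alpha)$ of continuum many $n$-dimensional operator spaces, with the following properties.
\begin{itemize}
\item[\rm(i)] Each $E_\alpha$ is a subspace of $\MAX(Z_\alpha)$ for some separable $C^*$-algebra $Z_\alpha$, and hence also of $\MAX(B(\ell_2))$.
\item[\rm(ii)] For any separable o.s.\ $Y$ we have $d_{SY}(E_\alpha)\ge\kappa_n$ for all but countably many $\alpha$.
\item[\rm(iii)] $d_{cb}(E_\alpha,E_{\alpha'})\ge\kappa_n$ whenever $\alpha\ne\alpha'$.
\end{itemize}
\end{thm}

We begin with the counting argument of \cite{JP} (see also \cite[Ch.~21]{P1}), in a form suited to maximal structures. Let $Z$ be a separable $C^*$-algebra. Let $(\rho_f)_{f\in I}$ be a countably infinite family of $*$-homomorphisms from $Z$ to f.d.\ $C^*$-algebras $D_f$. For a non empty set $\Lambda\subset I$ we write $\rho_\Lambda=\bigoplus_{f\in\Lambda}\rho_f$ and $Z_\Lambda=\rho_\Lambda(Z)$.

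\begin{lem}\label{count}
Let $\kappa>1$, and let $E\subset Z$ be a f.d.\ subspace on which every $\rho_f$ is injective. Assume that
\begin{equation}\label{star}
f\notin\Lambda,\quad T:Z_\Lambda\to D_f,\quad T\rho_\Lambda=\rho_f\text{ on }E\quad\Longrightarrow\quad\|T\|\ge\kappa.
\end{equation}
Then for every $n\ge\dim E$ there is a family of continuum many $n$-dimensional spaces satisfying {\rm(i)--(iii)} of Theorem \ref{nonsep} with $\kappa$ in place of $\kappa_n$.
\end{lem}

\begin{proof}
Replacing $Z,E,\rho_f$ by $Z\oplus\CC^k$, $E\oplus\CC^k$, $\rho_f\oplus Id$ preserves \eqref{star}. So we may assume $\dim E=n$. Let $\Lambda$ run over a family of continuum many subsets of $I$, none of which contains another. Let $E_\Lambda=\rho_\Lambda(E)\subset\MAX(Z_\Lambda)$, and fix a basis $(x_j)$ of $E$.

Suppose that (ii) fails for some $Y$. Then there are $\kappa'<\kappa$, $L<\infty$ and uncountably many $\Lambda$ with the following two properties. There is an embedding $w_\Lambda:E_\Lambda\to Y$ with $\|w_\Lambda\|_{cb}\le1$ and $\|w_\Lambda^{-1}\|_{cb}\le\kappa'$. The coordinate functionals of the basis $(\rho_\Lambda x_j)$ have norm at most $L$. Since $Y$ is separable, two of these sets, $\Lambda\neq\Lambda'$, satisfy
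$$\max\nolimits_j\|w_\Lambda\rho_\Lambda x_j-w_{\Lambda'}\rho_{\Lambda'}x_j\|<(\kappa-\kappa')/(nL\kappa').$$
Pick $f\in\Lambda'\setminus\Lambda$. The coordinate map $E_{\Lambda'}\to D_f$ is completely contractive. Its composition with $w_{\Lambda'}^{-1}$ extends to a map $S:Y\to D_f$ with $\|S\|_{cb}\le\kappa'$.

Define $v:E_\Lambda\to D_f$ by $v\rho_\Lambda x_j=\rho_fx_j$. Then $v-Sw_\Lambda$ is a sum of $n$ maps of rank at most one, each of norm $<(\kappa-\kappa')/n$. Hence $\|v\|_{cb}<\kappa$. By Remark \ref{ext}, $v$ extends to $Z_\Lambda$ with norm $<\kappa$, which contradicts \eqref{star}. This proves (ii).

For (iii), join $\Lambda$ and $\Lambda'$ by an edge when $d_{cb}(E_\Lambda,E_{\Lambda'})<\kappa$. By (ii) with $Y=E_\Lambda$, each vertex has countably many neighbours. So the connected components are countable, and we keep one vertex in each.
\end{proof}

We extend the representations $\sigma_f$ of \S\ref{univ} to $C^*(\Gamma)$. We set $\sigma_\Lambda=\bigoplus_{f\in\Lambda}\sigma_f$ and $C_\Lambda=\sigma_\Lambda(C^*(\Gamma))$.

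\begin{pro}\label{gap}
If $f\notin\Lambda$, then every bounded map $T:C_\Lambda\to B_f$ satisfies
$$\Big|\sum\nolimits_g\mu(g)\,\tau_f\big(T(\sigma_\Lambda(g))\sigma_f(g)^*\big)\Big|\le43\,\|T\|/\sqrt p.$$
\end{pro}

\begin{proof}
For $\nu\in\CC[\Gamma]$ let $\varphi(\nu)$ be the sum above with $\nu$ in place of $\mu$. By Lemma \ref{abel} and Proposition \ref{start}, $|\varphi(\mu)-\varphi(\omega m_d\omega')|\le42\|T\|/\sqrt p$ for all $d\ge2$. So it suffices to show that
\begin{equation}\label{lim}
\lim\nolimits_d|\varphi(gm_dh)|\le\|T\|/p\qquad\text{for all }g,h\in\Gamma.
\end{equation}

Since $B_f$ is f.d., the formula $\Psi(a\otimes b)=\tau_f(T(a)\,{}^tb)$ defines a bounded functional on $C_\Lambda\om B_f$. The $\sigma_f(g)$ are permutation matrices, so $\varphi=\Psi\circ(\sigma_\Lambda\otimes\sigma_f)$.

By Lemma \ref{hex}, $m_d$ converges in $C^*(\Gamma)$ to an element $P$ with $\|P\|\le1$. Let $f'\in\Lambda$ and $d\ge\deg f+\deg f'$. By the Chinese remainder theorem, the image in $\Gamma_{f'}\times\Gamma_f$ of each of the six factors of $m_d$ is a product measure. Thus $(\sigma_{f'}\otimes\sigma_f)(m_d)=\sigma_{f'}(m_d)\otimes\sigma_f(m_d)$. Letting $d\to\infty$ for each $f'\in\Lambda$, we find
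$$(\sigma_\Lambda\otimes\sigma_f)(P)=\sigma_\Lambda(P)\otimes\sigma_f(P).$$

For $d\ge\deg f$, the operator $e=\sigma_f([1]_d)$ does not depend on $d$. It is a projection of trace $p^{-\deg f}\le1/p$. Since $m_d=[1]_dm_d$, we have $\sigma_f(P)=e\,\sigma_f(P)$. Therefore
$$\lim\nolimits_d\varphi(gm_dh)=\tau_f\Big(T(\sigma_\Lambda(gPh))\ {}^t\big(\sigma_f(g)\,e\,\sigma_f(Ph)\big)\Big).$$
The modulus of the right side is at most $\|T\|\tau_f(e)$, which proves \eqref{lim}.
\end{proof}

To reach dimension three we encode the support of $\mu$ in two unitaries. We use the following classical fact (see \cite[\S2.1]{Sto}), where $a\circ b=(ab+ba)/2$.

\begin{lem}\label{jordan}
Let $\Theta,\rho:Z\to D$ be unital maps between $C^*$-algebras, with $\Theta$ a linear contraction and $\rho$ a $*$-homomorphism. If they agree on a set of unitaries, then they agree on the closed real Jordan algebra generated by $1$ and the real and imaginary parts of these unitaries.
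\end{lem}

\begin{proof}
The map $\Theta$ is positive, so Kadison's inequality $\Theta(b^2)\ge\Theta(b)^2$ holds for $b=b^*$. Let $\mathcal D$ be the closed set of self-adjoint $a$ with $\Theta(a^2)=\Theta(a)^2$. For $a\in\mathcal D$ and $b=b^*$, the inequality applied to $sa+b$ for all real $s$ gives $\Theta(a\circ b)=\Theta(a)\circ\Theta(b)$. It follows that $\mathcal D$ is a real linear space. It also follows that $\Theta(a^k)=\Theta(a)^k$ for all $k$, so $a^2\in\mathcal D$. Thus $\mathcal D$ is a Jordan algebra, on which $\Theta$ is a Jordan homomorphism.

If $a+ib$ is one of our unitaries, then $\Theta(a)=\rho(a)$ and $\Theta(b)=\rho(b)$. Hence $\Theta(a^2)+\Theta(b^2)=1=\Theta(a)^2+\Theta(b)^2$. Kadison's inequality now forces $a,b\in\mathcal D$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsep}]
We check \eqref{star} in two situations. In both, $S$ denotes the support of $\mu$, and $I$ is the set of the $f$ for which $S$ injects into $\Gamma_f$. This set contains all but finitely many $f$.

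\smallskip
\emph{Large dimensions.} Assume $n^{1/4}>100$. Let $p$ be the largest prime $\le\sqrt n$, so that $p\ge\sqrt n/2$. Take $Z=C^*(\Gamma)$, $\rho_f=\sigma_f$ and $E=\mathrm{span}\,S$. Then $\dim E\le n$, and $\rho_f$ is injective on $E$ for $f\in I$. If $T$ is as in \eqref{star}, the sum in Proposition \ref{gap} equals $1$. Hence $\|T\|\ge\sqrt p/43\ge n^{1/4}/100$, and Lemma \ref{count} applies with $\kappa=n^{1/4}/100$.

\smallskip
\emph{Dimension three.} By Lemma \ref{count}, the remaining values of $n$ will be covered once we have \eqref{star} with $\dim E=3$ and some $\kappa>1$. Fix a prime $p>43^2$. Let $Z=M_k(C^*(\Gamma))$, with rows and columns indexed by $0$, $1$ and the pairs $r=(g,\lambda)\in S\times\{1,i\}$. Let $\rho_f=Id_{M_k}\otimes\sigma_f$. For indices $r\neq s$ and $a\in C^*(\Gamma)$ write $\{a\}_{rs}=e_{rs}\otimes a+e_{sr}\otimes a^*$. We set
$$h=\sum\nolimits_{r=(g,\lambda)}\big(\{1\}_{0r}+\{\lambda g\}_{r1}\big),\qquad w=\exp(ih/\|h\|).$$
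Let $v$ be a diagonal unitary matrix with distinct scalar entries, and let $E=\mathrm{span}\{1,v,w\}$.

Note that $h=\|h\|\arcsin(\mathrm{Im}\,w)$. Since $\rho_f(h)$ is not diagonal, neither is $\rho_f(w)$. So $\dim E=3$ and each $\rho_f$ is injective on $E$.

Let $\mathcal J$ be the Jordan algebra that Lemma \ref{jordan} associates with $v$ and $w$. By functional calculus it contains $h$ and all the $e_{ss}\otimes1$. A Jordan algebra is stable under $(a,b,c)\mapsto abc+cba$, so $\mathcal J$ contains each summand of $h$. Hence it contains
$$2\,\{1\}_{0r}\circ\{\lambda g\}_{r1}=\{\lambda g\}_{01}\qquad(r=(g,\lambda)).$$
It follows that
\begin{equation}\label{corner}
2\,e_{01}\otimes g=\{g\}_{01}-i\{ig\}_{01}\in\mathcal J+i\mathcal J\qquad\text{for all }g\in S.
\end{equation}

Suppose that \eqref{star} fails for every $\kappa>1$. Then there are $f_j\notin\Lambda_j$ and $T_j:M_k(C_{\Lambda_j})\to M_k(B_{f_j})$ such that $\|T_j\|\le1+1/j$ and $T_j\rho_{\Lambda_j}=\rho_{f_j}$ on $E$. The sequences $(T_j\rho_{\Lambda_j})$ and $(\rho_{f_j})$ define maps
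$$\Theta,\rho:Z\to\ell_\infty(\{M_k(B_{f_j})\})/c_0(\{M_k(B_{f_j})\}).$$
These satisfy the assumptions of Lemma \ref{jordan} and agree on $v$ and $w$. By \eqref{corner} they agree on $e_{01}\otimes g$ for every $g\in S$.

Let $T_j'(a)$ be the $(0,1)$ entry of $T_j(e_{01}\otimes a)$. Then $\|T'_j\|\le1+1/j$, and
$$\|T_j'(\sigma_{\Lambda_j}(g))-\sigma_{f_j}(g)\|\to0\qquad\text{for all }g\in S.$$
Applying Proposition \ref{gap} to $T'_j$ and letting $j\to\infty$, we get $1\le43/\sqrt p$. This contradicts the choice of $p$.
\end{proof}

\begin{cor}\label{local}
For any separable o.s.\ $Y$ there is a separable $C^*$-algebra $Z$ such that, for every $n\ge3$, $\MAX(Z)$ has an $n$-dimensional subspace $E$ with $d_{SY}(E)\ge\kappa_n$. Consequently no separable Banach space contains a complemented isomorphic copy of every separable $C^*$-algebra.
\end{cor}

\begin{proof}
For each $n$ choose $E_\alpha\subset\MAX(Z_\alpha)$ with $d_{SY}(E_\alpha)\ge\kappa_n$. Let $Z$ be the $c_0$-sum of the chosen algebras. Each of them is $1$-complemented in $Z$, so its maximal structure is induced by $\MAX(Z)$.

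Now let $Y=\MAX(W)$, with $W$ a separable Banach space. If $Id_Z=ba$ with $a:Z\to W$ and $b:W\to Z$ bounded, then $d_{SY}(E)\le\|a\|\|b\|$ for every f.d.\ $E\subset\MAX(Z)$. This is impossible since $\kappa_n\to\infty$.
\end{proof}

The second assertion is the analogue for $C^*$-algebras of a theorem of Johnson and Szankowski \cite{JS} on separable Banach spaces.

\begin{rem}[Pisier's questions]
Take $Y=C^*(\F_\infty)$ in Corollary \ref{local}. We obtain a separable maximal space that does not embed locally in $C^*(\F_\infty)$, even with a uniformly bounded distortion. A fortiori it does not embed locally in the smaller classes $\mathcal E_1$ and $\mathcal E_{\max}$ of \cite{P2}. Moreover, an $\mathcal E$-Gurarii space is separable and contains almost completely isometric copies of all members of $\mathcal E$. So there is no such space when $\mathcal E$ is the class of f.d.\ submaximal spaces.
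\end{rem}

\begin{rem}[On the exponent]
Let $(W_j)$ be a sequence that is dense in every Banach--Mazur compactum, and let $Y_0$ be the $c_0$-sum of the spaces $\MAX(W_j)$. Suppose that $E\subset\MAX(Z)$ is fixed pointwise by a finite rank operator $T$ on $Z$. Factoring the inclusion of $E$ through $\MAX(T(Z))$ shows that $d_{SY_0}(E)\le\|T\|$.

On the one hand, the Kadec--Snobar theorem then gives $d_{SY_0}(E)\le\sqrt n$ for every $n$-dimensional submaximal $E$. On the other hand, Theorem \ref{nonsep} gives an $n$-dimensional subspace of $B(\ell_2)$ that is fixed by no finite rank operator of norm $<n^{1/4}/100$. This is a quantitative complement to Szankowski's theorem \cite{Sz} that $B(\ell_2)$ fails the approximation property. We have not been able to close the gap between the exponents $1/4$ and $1/2$.
\end{rem}

\end{document}
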